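# A Lifson–Jackson relation for arbitrary fluctuations and arbitrary current through stochastic duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frydel recently expressed the effective diffusion coefficient in a fluctuating periodic force field through stationary properties of the system and of a dual system. That construction requires Poisson redraw dynamics, and it gives a relation of Lifson–Jackson type only at zero current. We remove both restrictions. For statistically stationary fluctuations, Markovian or not, and for any drift velocity, we prove that
$$D_{\rm eff}=L^2Q(x)+Lv_{\rm eff}\left[P(x)-\tfrac12\right].$$
Here $Q(x)$ involves the physical and dual densities and currents at a single point $x$. The function $P(x)$ is the probability that, moving right from $x$, one meets the physical particle before the dual one. The relation follows from a finite-time bound with a universal constant. This bound needs no mixing assumption and also covers anomalous diffusion. For Markov fluctuations, including nonreversible ones, the relation closes on the stationary distributions of the two systems. We extend it to position-dependent switching rates and to any spatial dimension. We also show that force reversal mirrors the entire displacement distribution when the fluctuations are reversible.

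## I. Introduction

A Brownian particle in a periodic force field spreads at long times with an effective diffusion coefficient $D_{\rm eff}$. Lifson and Jackson calculated it for a static potential in equilibrium [1], and the static tilted potential is also solved [2]. When the field fluctuates, as in ratchets and molecular motors [3], $D_{\rm eff}$ is usually obtained from a cell problem [4] or a Kubo formula [5]. Both involve an auxiliary function integrated over the whole state space.

Frydel [6] found a more direct description when the internal state $\sigma$ of the field is redrawn from a distribution $p(\sigma)$ at Poisson times with mean spacing $\tau$. The cell problem is then solved by a dual system in which the force is reversed. If the stationary current vanishes, $D_{\rm eff}=L^2Q_F$, where
$$Q_F=\int d\sigma\,p(\sigma)\,\bigl[D\,n\,n_D-\tau\,j\,j_D\bigr]\tag{1}$$
can be evaluated at any point of the cell. Here $n,j$ and $n_D,j_D$ are the state-resolved densities and currents of the two systems. The extension to other fluctuations, in particular nonreversible ones, is left open in Ref. [6].

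In this work we settle that question, and we also remove the condition of zero current. We use the densities $\rho,\rho_D$ and currents $J,J_D$ that belong to a single realization of the fluctuations, and define
$$Q_t(x)=\langle D\rho\rho_D\rangle(x)-\int_0^t ds\,\Bigl(1-\frac st\Bigr)\,{\rm Cov}\bigl[J(x,0),J_D(x,s)\bigr].\tag{2}$$
Our main result concerns the variance $\Sigma_t^2$ of the displacement. At every time $t>0$,
$$\boxed{\ \Bigl|\Sigma_t^2-2t\Bigl\{L^2Q_t(x)+Lv_{\rm eff}\bigl[P(x)-\tfrac12\bigr]\Bigr\}\Bigr|\le 5L\,(L+\Sigma_t).\ }\tag{3}$$
It follows that $D_{\rm eff}$ exists exactly when $Q_t(x)$ has a limit $Q(x)$, and that
$$\boxed{\ D_{\rm eff}=L^2Q(x)+Lv_{\rm eff}\bigl[P(x)-\tfrac12\bigr].\ }\tag{4}$$
Equation (4) is the formula of Ref. [1] for a static untilted potential. It is the relation of Ref. [6] for Poisson redraws at zero current.

Several ingredients are known. The dual is that of Siegmund [7], which has been constructed for stationary driving in Ref. [8] and for active particles in Ref. [9]. Homogenization in media that are periodic in space and random in time is treated in Ref. [10]. Closest to our method is the work of Gu and Komorowski [11] on a drift given by the stochastic Burgers equation. They split the variance into thermal and environmental parts, and they identify the gradient of the corrector with the density of a diffusion reversed in both sign and time. Their evaluation of the variance then uses properties special to that drift. To our knowledge, the ordering probability $P$, the balance relation that produces it, and Eqs. (3) and (4) are new.

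The paper is organized as follows. Section II defines the model. Sections III and IV introduce the modified process and two balance relations, from which Eqs. (3) and (4) are derived in Sec. V. Section VI treats Markov fluctuations. Section VII treats fluctuations that respond to the particle, and higher dimensions. Symmetry relations are established in Sec. VIII, two applications follow in Sec. IX, and Sec. X summarizes the results.

## II. The model

The particle obeys the Itô equation
$$dX_t=f(X_t,t)\,dt+\sqrt{2D(X_t,t)}\,dB_t.\tag{5}$$
The drift $f=\mu F$ and the diffusivity $D$ are random and have period $L$ in $x$. Typically they depend on time through an internal state $\sigma_t$. We call one sample of these fields a realization. Given the realization, $B_t$ is a standard Brownian motion.

We make three assumptions.

1. The jointly measurable field $(f,D)$ has a law that is invariant under time shifts.
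2. There are constants $D_\pm$ with $0<D_-\le D\le D_+$.
3. The amplitude $G(t)=\sup_x(|f|+|\partial_xD|)$ is almost surely bounded on bounded time intervals, and $\langle G(0)^3\rangle<\infty$.

These assumptions allow discontinuous forces, arbitrary waiting times between switches, Gaussian colored noise, periodic driving with a random phase, and fluctuating temperatures. No Markov property, reversibility or ergodicity is required. We set $L=1$ in the derivations and restore it in the final formulas.

### Physical and dual systems

For a fixed realization, the physical density folded onto one cell satisfies
$$\partial_t\rho=-\partial_xJ,\qquad J=f\rho-\partial_x(D\rho).\tag{6}$$
The dual particle has drift $-f+\partial_xD$ and diffusivity $D$, and it experiences the same realization backward in time. Its density satisfies
$$\partial_t\rho_D=+\partial_xJ_D,\qquad J_D=-f\rho_D-D\partial_x\rho_D.\tag{7}$$

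Appendix A shows that each equation has exactly one nonnegative, periodic, normalized solution defined for all real $t$. These solutions are positive and continuous. At time $t$, $\rho$ is determined by the earlier history of the field and $\rho_D$ by its later history. All four fields are jointly stationary, and
$$\Bigl\langle\int_0^1(J^2+J_D^2)\,dx\Bigr\rangle<\infty,\qquad \bigl\langle\max_x\rho^3+\max_x\rho_D^3\bigr\rangle<\infty.\tag{8}$$
Since $f$ may be discontinuous, statements that involve a current at a point, including Eqs. (3) and (4), are meant for almost every $x$.

By Eq. (6) and stationarity, $j_{\rm ss}=\langle J\rangle$ is independent of $x$, and we write $v_{\rm eff}=Lj_{\rm ss}$. We draw $X_0$ from $\rho(\cdot,0)$ and define
$$\Sigma_t^2={\rm Var}(X_t-X_0),\qquad D_{\rm eff}=\lim_{t\to\infty}\frac{\Sigma_t^2}{2t}.$$
The initial position does not affect $D_{\rm eff}$. Solutions of Eq. (5) with the same noise cannot cross, so by periodicity their displacements differ by at most $L$.

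The definitions of the two currents give the identity
$$\partial_xq=-(J\rho_D+\rho J_D),\qquad q=D\rho\rho_D,\tag{9}$$
which is the version for a single realization of an identity used in Ref. [6].

## III. Homogenization framework

Equation (7) is the compatibility condition for a function $h(x,t)$ with
$$\partial_xh=\rho_D,\qquad \partial_th=J_D.\tag{10}$$
This function satisfies $h(x+1,t)=h(x,t)+1$. By the definition of $J_D$, it also solves the backward equation
$$\partial_th+f\partial_xh+D\partial_x^2h=0.$$
Itô's formula therefore shows that the modified process $M_t=h(X_t,t)-h(X_0,0)$ has no drift:
$$dM_t=\sqrt{2D(X_t,t)}\;\rho_D(X_t,t)\,dB_t.$$

Given the realization, $M_t$ has zero mean and the folded position has density $\rho$. Hence
$$\langle M_t^2\rangle=2tD_{\rm th},\qquad D_{\rm th}=\Bigl\langle\int_0^1q\,\rho_D\,dx\Bigr\rangle.\tag{11}$$
The coefficient $D_{\rm th}$ is positive, and it is finite by Eq. (8). It measures the thermal spreading within a realization. The mean position also varies between realizations, and that contribution is added in Sec. V.

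## IV. The ordering probability and two balance relations

Fix a reference point $x$. For $x\le y\le x+1$, define
$$H(y,t)=\int_x^y\rho_D(y',t)\,dy',\qquad K_m(x,t)=\int_x^{x+1}\rho(y,t)\,H(y,t)^m\,dy.$$
Place a physical particle and a dual particle independently in $[x,x+1)$, with densities $\rho$ and $\rho_D$. The probability that the physical particle is the nearer to $x$ is
$$\Pi(x,t)=1-K_1(x,t).$$
The ordering probability is its average, $P(x)=\langle\Pi(x,t)\rangle$. Direct differentiation gives $\partial_x\Pi=\rho_D-\rho$.

We now differentiate $K_m$ in time. We use Eq. (6) and $\partial_tH=J_D(y)-J_D(x)$, and integrate by parts with $H(x)=0$ and $H(x+1)=1$. For $m\ge1$ this yields
$$\partial_tK_m=-J(x)+m\int_x^{x+1}H^{m-1}(J\rho_D+\rho J_D)\,dy-mJ_D(x)K_{m-1}.\tag{12}$$
By Eq. (9), the factor in parentheses inside the integral is $-\partial_yq$.

For $m=1$ the integral vanishes by periodicity. We obtain the first balance relation,
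$$\partial_t\Pi=J+J_D.\tag{13}$$
Since $\Pi$ is stationary, it implies $\langle J_D\rangle=-j_{\rm ss}$.

For $m=2$, a further integration by parts gives
$$\partial_tK_2=-J-2q+2\int_0^1q\rho_D\,dy-2J_DK_1,$$
where quantities outside the integral are evaluated at $x$. We subtract $\partial_tK_1^2=-2K_1(J+J_D)$. The dual current cancels, and we obtain the second balance relation,
$$\tfrac12\,\partial_t\bigl(K_2-K_1^2\bigr)=\int_0^1q\rho_D\,dy-q-J\bigl(\Pi-\tfrac12\bigr).\tag{14}$$
The quantity $K_2-K_1^2$ is the variance of a variable with values in $[0,1]$. It lies between $0$ and $1/4$ and is stationary, so the left side of Eq. (14) averages to zero. Therefore
$$D_{\rm th}=\langle q(x)\rangle+\bigl\langle J(x)\bigl[\Pi(x)-\tfrac12\bigr]\bigr\rangle.\tag{15}$$
This is the key step. It replaces the cell integral in Eq. (11) by quantities attached to the point $x$, at any value of the current.

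## V. The generalized Lifson–Jackson relation

### A. Establishing the finite-time bound

Let $N_t=\lfloor X_t-x\rfloor-\lfloor X_0-x\rfloor$ be the net number of crossings of $x$ and its periodic images. Let $\hat X_t$ be the position folded into $[x,x+1)$, so that
$$h(X_t,t)=h(x,t)+\lfloor X_t-x\rfloor+H(\hat X_t,t).$$
Define
$$I_t=\int_0^tJ(x,s)\,ds,\qquad \eta_t=H(\hat X_t,t)-K_1(x,t).$$
Equations (10) and (13) give $h(x,t)-h(x,0)=-I_t-K_1(x,t)+K_1(x,0)$. Consequently,
$$N_t=I_t+U_t,\qquad U_t=M_t-\eta_t+\eta_0.\tag{16}$$

The term $I_t$ is fixed by the realization, while $U_t$ has zero mean given the realization. Writing $\|\cdot\|$ for the root mean square, we have
$${\rm Var}\,N_t=\|U_t\|^2+{\rm Var}\,I_t.\tag{17}$$
We treat the two terms separately.

The conditional variance of $\eta_t$ is $K_2-K_1^2\le1/4$, so $\|M_t-U_t\|\le1$. Equation (11) then gives
$$\bigl|\,\|U_t\|^2-2tD_{\rm th}\bigr|\le2\|U_t\|+1.\tag{18}$$

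For the second term we start from
$${\rm Var}\,I_t=2\int_0^tds\,{\rm Cov}\bigl[J(x,s),I_t-I_s\bigr].$$
By Eq. (13),
$$I_t-I_s=-\int_s^tJ_D(x,u)\,du+\Pi(x,t)-\Pi(x,s).$$
With $C(x,s)={\rm Cov}[J(x,0),J_D(x,s)]$, stationarity now gives
$${\rm Var}\,I_t=-2\int_0^t(t-s)\,C(x,s)\,ds-2t\,{\rm Cov}[J,\Pi]+2\,{\rm Cov}\bigl[I_t,\Pi(x,t)\bigr].\tag{19}$$
Here ${\rm Cov}[J,\Pi]$ is taken at equal times. Because $0\le\Pi\le1$, the last term is at most $({\rm Var}\,I_t)^{1/2}$ in absolute value.

We next add the two contributions. Equation (15) can be written as
$$D_{\rm th}=\langle q\rangle+j_{\rm ss}\bigl(P-\tfrac12\bigr)+{\rm Cov}[J,\Pi],$$
so the equal-time covariance cancels against the one in Eq. (19). With $\mathcal D_t=Q_t(x)+j_{\rm ss}[P(x)-\frac12]$, we obtain
$$\bigl|{\rm Var}\,N_t-2t\mathcal D_t\bigr|\le1+2\|U_t\|+({\rm Var}\,I_t)^{1/2}\le1+\sqrt5\,({\rm Var}\,N_t)^{1/2}.$$
The last step uses Eq. (17) and the Cauchy–Schwarz inequality.

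Finally, $X_t-X_0-N_t=\hat X_t-\hat X_0$ lies in $(-1,1)$. Thus $({\rm Var}\,N_t)^{1/2}$ differs from $\Sigma_t$ by at most $1$, and $|\Sigma_t^2-{\rm Var}\,N_t|\le2\Sigma_t+1$. Altogether,
$$|\Sigma_t^2-2t\mathcal D_t|\le(2+\sqrt5)(1+\Sigma_t).$$
Restoring $L$ proves Eq. (3).

### B. The long-time limit

Equations (11), (16) and (17) imply $\Sigma_t\ge\sqrt{2tD_{\rm th}}-2$. The motion is therefore never subdiffusive, and Eq. (3) gives
$$\frac{\Sigma_t^2}{2t\mathcal D_t}\to1\qquad(t\to\infty).\tag{20}$$
Hence $D_{\rm eff}$ exists if and only if $Q_t(x)$ converges, and it is then given by Eq. (4). If $Q_t(x)$ diverges, Eq. (20) gives the superdiffusive growth law together with its prefactor.

At zero current, Eq. (4) becomes $D_{\rm eff}=L^2Q$ for all the fluctuations considered here. At nonzero current, the condition $0\le P\le1$ gives
$$|D_{\rm eff}-L^2Q(x)|\le\tfrac12L\,|v_{\rm eff}|.\tag{21}$$
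The constant $1/2$ is optimal. To see this, take the static drift $f=u+\sin2\pi x$ with $0<u<1$, for which $v_{\rm eff}>0$. As $D\to0$, $\rho$ concentrates at the stable zero of $f$ and $\rho_D$ at the unstable zero. Away from these two points, $P(x)$ tends to $0$ or $1$.

## VI. Autonomous and Markov fluctuations

Suppose that $f$ and $D$ are functions of $(x,\sigma_t)$, where $\sigma_t$ evolves independently of the particle. Then $J(x,0)$ depends only on the history up to time $0$, and $J_D(x,s)$ only on the history from time $s$ onward. Let $\gamma(s)$ be the maximal correlation coefficient between square-integrable functions of these two histories. By definition,
$$|C(x,s)|\le\gamma(s)\,\|J(x,0)\|\,\|J_D(x,0)\|.$$
If $\gamma$ is integrable, $D_{\rm eff}$ therefore exists and is finite, with
$$Q(x)=\langle q(x)\rangle-\int_0^\infty C(x,s)\,ds.\tag{22}$$

### A. General Markov dynamics

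Let $\sigma_t$ be Markov, with generator $\Lambda$ and stationary distribution $p$. We write $(\phi,\chi)=\int d\sigma\,p\,\phi\chi$ and denote the adjoint of $\Lambda$ in this product by $\Lambda^\dagger$.

Let $n,n_D,j,j_D$ be the averages of $\rho,\rho_D,J,J_D$ conditional on the present state $\sigma$. They are the stationary conditional densities and currents of two Markov systems. The physical internal state evolves with $\Lambda$, and the dual one with the time-reversed generator $\Lambda^\dagger$. The stationary equations are
$$\partial_xj=\Lambda^\dagger n,\qquad j=fn-\partial_x(Dn),$$
$$\partial_xj_D=\Lambda n_D,\qquad j_D=-fn_D-D\partial_xn_D.$$

The past and the future are independent given the present. Therefore
$$\langle q\rangle=(Dn,n_D),\qquad C(x,s)=\bigl(j-j_{\rm ss},\,e^{s\Lambda}(j_D+j_{\rm ss})\bigr),$$
$$P(x)=\int_x^{x+L}dy\int_y^{x+L}dy'\,\bigl(n(y),n_D(y')\bigr).\tag{23}$$

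Assume that $e^{s\Lambda}$ decays exponentially on square-integrable functions of zero mean. This holds for every irreducible finite chain and for the Ornstein–Uhlenbeck process. Let $R=\int_0^\infty e^{s\Lambda}ds=-\Lambda^{-1}$ on such functions. Equation (4) becomes
$$\boxed{\ \frac{D_{\rm eff}}{L^2}=(Dn,n_D)-\bigl(j-j_{\rm ss},\,R\,(j_D+j_{\rm ss})\bigr)+j_{\rm ss}\bigl[P(x)-\tfrac12\bigr].\ }\tag{24}$$
This answers the question raised in Ref. [6]. The dual reverses both the force and the internal dynamics, and the operator $R$ replaces the time $\tau$. For a finite chain all terms are continuous in $x$, so Eq. (24) holds at every point.

### B. Comparison with Poisson redraw dynamics

For Poisson redraws, $R=\tau$. With constant $D$, Eq. (24) reads
$$D_{\rm eff}/L^2=Q_F(x)-\tau j_{\rm ss}^2+j_{\rm ss}\bigl[P(x)-\tfrac12\bigr].\tag{25}$$
Even in this case, the relation is new for $j_{\rm ss}\ne0$. We check that it implies the integral representation of Ref. [6].

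Let $g(x,\sigma)$ be the conditional average of $\Pi-\frac12$, so that $\partial_xg=n_D-n$. We have $\int n_Dg\,dx=0$, because two independent dual particles are exchangeable. The dual equation gives $\bar n_D=n_D+\tau\partial_xj_D$, where $\bar n_D=(1,n_D)$. It follows that $\int(n_D,j_D)\,dx=-j_{\rm ss}$, and that
$$\int_0^1\bar n_D\bigl(P-\tfrac12\bigr)dx=\tau\int_0^1(j_D,n-n_D)\,dx=\tau\int_0^1(n,j_D)\,dx+\tau j_{\rm ss}.$$
Averaging Eq. (25) with weight $\bar n_D$ therefore yields
$$D_{\rm eff}/L^2=\int_0^1\bar n_DQ_F\,dx+\tau j_{\rm ss}\int_0^1(n,j_D)\,dx,$$
which is the formula of Ref. [6].

## VII. Position-dependent switching and higher dimensions

In a molecular motor the switching rates depend on the position of the particle. In several dimensions, the transverse coordinates act as an internal state that likewise responds to $X_t$. Neither case is autonomous, but both can be brought into the form of Sec. II.

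Let $\sigma=(\ell,\mathbf y)$ consist of a label $\ell$ from a finite set and coordinates $\mathbf y$ on a flat torus. Either part may be absent. The dynamics is
$$dX_t=f(X_t,\sigma_t)\,dt+\sqrt{2D}\,dB_t,\qquad d\mathbf y_t=\mathbf b(X_t,\sigma_t)\,dt+\sqrt{2D}\,d\mathbf W_t,$$
with constant $D$ and independent noises. The label jumps at rates $r_{\ell\ell'}(X_t,\mathbf y_t)$. We assume that all coefficients are smooth and periodic, and that each rate is either identically zero or strictly positive. The folded process is taken in its stationary state.

We now call the entire path of $\sigma$ a realization. Conditioning on this path biases the particle toward positions that make the future of the path likely. Let $\psi(x,t)$ be that likelihood, given $X_t=x$, defined up to a factor independent of $x$. Appendix B constructs $\psi$ and proves that the conditioned particle obeys Eq. (5) with the drift
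$$\tilde f(x,t)=f(x,\sigma_t)+2D\,\partial_x\ln\psi(x,t).\tag{26}$$
It also proves that $\tilde f$ satisfies the assumptions of Sec. II. The conditional density of the folded position solves Eq. (6) for all times, so by uniqueness it equals $\rho$.

The derivation in Secs. III–V never used autonomy. Equations (3), (4) and (21) therefore hold for these coupled systems, with the dual defined by reversing $\tilde f$.

In particular, consider a smooth drift on $\mathbb R^d$ that is periodic under $\mathbb Z^d$, with isotropic noise. Choose the $x$ axis along an integer vector $\mathbf e$. The coefficients then have period $L=|\mathbf e|$ in $x$ and are periodic in the transverse coordinates. Equation (4) gives the effective diffusion coefficient along $\mathbf e$. The choices $\mathbf e=\mathbf e_i$ and $\mathbf e=\mathbf e_i+\mathbf e_k$ determine the whole diffusion tensor.

## VIII. Symmetry relations between the original and dual systems

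For Poisson redraws, Ref. [6] proves that $v_{\rm eff}$ is odd and $D_{\rm eff}$ is even under force reversal. Related symmetries are known for time-periodic driving [12,13] and for the velocity of lattice walks in reversible environments [14,15]. Here we extend them to the full distribution at finite times, and show that reversibility is necessary.

### A. Establishing the mirror symmetry

Fix a realization and a time $t$, and let $\Phi(x,y)={\rm Prob}(X_t>y\,|\,X_0=x)$. As a function of the starting point and starting time, $\Phi$ solves the backward equation with terminal value $\mathbf 1_{x>y}$. Its $x$ derivative therefore solves Eq. (7) on the line, starting from $\delta(x-y)$ at time $t$.

Thus $\Phi(x,y)$ is also the probability that the dual particle, run from $y$ at time $t$ back to time $0$, ends to the left of $x$. This is Siegmund duality [7,9]. Since $\Phi(x+1,y+1)=\Phi(x,y)$, for every real $a$ we have
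$$\int_0^1\Phi(x,x+a)\,dx=\int_0^1\Phi(y-a,y)\,dy.$$
For starting points distributed uniformly over the cell, this says that the two displacements satisfy
$${\rm Prob}(\Delta X>a)={\rm Prob}(\Delta X^D<-a).\tag{27}$$

Suppose now that $\sigma_t$ is autonomous with a law invariant under time reversal, and that $D$ does not depend on $x$. The dual is then statistically identical to the system with force $-F$. Averaging Eq. (27) shows that the displacement distributions for $F$ and $-F$ are mirror images at every time. All existing cumulants obey $\kappa_m[-F]=(-1)^m\kappa_m[F]$.

### B. Establishing the necessity of detailed balance

Take an irreducible finite chain, a constant $D$, and
$$f=u+\epsilon\bigl[a(\sigma)e^{ikx}+\text{c.c.}\bigr],\qquad k=2\pi.$$
The transport coefficients are given by the expansion $\lambda(s)=v_{\rm eff}s+D_{\rm eff}s^2+O(s^3)$ of the principal eigenvalue of
$$D(\partial_x+s)^2+f(\partial_x+s)+\Lambda$$
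on periodic functions. This eigenvalue is simple, and hence analytic in $s$ and $\epsilon$.

At $\epsilon=0$ the eigenfunction is constant. With $c(t)=(a^*,e^{t\Lambda}a)$, second-order perturbation theory gives
$$\lambda=us+Ds^2+2\epsilon^2s\,{\rm Re}\Bigl[(s+ik)\int_0^\infty c(t)\,e^{-Dk^2t+ik(u+2Ds)t}\,dt\Bigr]+O(\epsilon^3).$$
Force reversal changes the signs of $u$ and $\epsilon$. Up to terms of order $\epsilon^3$, we find
$$v_{\rm eff}[F]+v_{\rm eff}[-F]=-4k\epsilon^2\int_0^\infty e^{-Dk^2t}\,{\rm Im}\,c(t)\cos(kut)\,dt,$$
$$D_{\rm eff}[F]-D_{\rm eff}[-F]=-4\epsilon^2\int_0^\infty e^{-Dk^2t}(1-2Dk^2t)\,{\rm Im}\,c(t)\sin(kut)\,dt.$$

If either integral vanishes for all $u$, uniqueness of the Fourier transform implies ${\rm Im}\,c\equiv0$. For $a=\phi+i\chi$, this reads $(\phi,e^{t\Lambda}\chi)=(\chi,e^{t\Lambda}\phi)$. Requiring it for all real $\phi$ and $\chi$ gives $\Lambda=\Lambda^\dagger$.

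Thus each of the two symmetries holds for all force fields if and only if the chain satisfies detailed balance.

## IX. Applications

### A. Even potentials with arbitrary memory

Suppose that $f$ is odd and $D$ is even in $x$ in every realization. The triangular models of Ref. [6] are of this type.

By uniqueness, $\rho$ and $\rho_D$ are even, so the currents are odd and $\Pi(0,t)=\frac12$. Both derivatives of $h(x,t)+h(-x,t)$ vanish, which makes $h(0,t)$ constant. Then $M_t$ differs from $X_t-X_0$ by a bounded amount, and $D_{\rm eff}=D_{\rm th}$.

We now average Eq. (15) over $0<x<\delta$. Since $|\Pi(x,t)-\frac12|\le x\,(\max\rho+\max\rho_D)$, the current term tends to zero with $\delta$, by Eq. (8). The term $\langle q(x)\rangle$ is continuous in $x$. We conclude that
$$D_{\rm eff}=L^2\,\langle D\rho\rho_D\rangle(0).\tag{28}$$
Diffusion in an even potential is therefore normal however long the memory of the fluctuations. Equation (28) extends the one-point formulas of Ref. [6] for the two-state and on–off models to every stationary switching law.

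### B. A randomly moving potential

We finally test Eq. (24) on a nonreversible system that carries a current. Let $D$ be constant and $f=f_p(x-\sigma_t)$. Here $\sigma_t$ is a Brownian motion on the circle with velocity $w$ and diffusivity $\Delta>0$, so that $\Lambda=w\partial_\sigma+\Delta\partial_\sigma^2$.

In terms of $z=x-\sigma$, we have $n=n_0(z)$ and $n_D=m_0(z)$. These are the stationary densities of the static systems with drifts $\pm(f_p-w)$, diffusivity $D+\Delta$ and currents $\pm j_0$. The state-resolved currents are
$$j=j_0+wn_0+\Delta n_0',\qquad j_D=-j_0-wm_0+\Delta m_0',$$
and $j_{\rm ss}=j_0+w$.

Let $\chi$ be the periodic primitive of $m_0-1$ with zero mean. Then $j_D+j_{\rm ss}=\Lambda\chi$, so $R(j_D+j_{\rm ss})=-\chi$. With braces denoting the fractional part,
$$\chi(z)=\int_0^1m_0(z')\bigl(\tfrac12-\{z-z'\}\bigr)dz'.$$
Equation (23) then gives $P-\frac12=-\int n_0\chi$, and Eq. (24) becomes
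$$D_{\rm eff}=\Delta+(D-\Delta)\int_0^1n_0m_0\,dz-j_0\int_0^1n_0\chi\,dz.\tag{29}$$

For an independent check, write $X_t=z_t+\sigma_t$. The process $z_t+\chi(z_t)$ has constant drift. Adding its noise to that of $\sigma_t$ gives
$$D_{\rm eff}=\int_0^1n_0\bigl[Dm_0^2+\Delta(1-m_0)^2\bigr]dz.$$
The static equations imply $(D+\Delta)(n_0m_0)'=j_0(n_0-m_0)$. Multiplying by $\chi$ and integrating yields
$$(D+\Delta)\int_0^1n_0m_0^2\,dz=(D+\Delta)\int_0^1n_0m_0\,dz-j_0\int_0^1n_0\chi\,dz.$$
Substituting this identity reproduces Eq. (29).

## X. Summary and conclusions

The Lifson–Jackson relation does not depend on Poisson redraws, on a Markov property, or on reversibility. In the form of Eq. (4) it holds for stationary fluctuations of any kind under the assumptions of Sec. II. A nonzero current adds one term, set by the order of the physical and dual particles. Behind this relation is the bound in Eq. (3), which holds at all times with a constant independent of the model.

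For Markov fluctuations, the result takes the closed form of Eq. (24). Conditioning on the path of the remaining variables extends the general relation to position-dependent switching and to higher dimensions. The mirror symmetry of the displacement holds for all reversible autonomous fluctuations with spatially uniform $D$. For finite chains, force reversal is a symmetry only under detailed balance.

The results have two limitations. They require overdamped motion with nonvanishing thermal noise. Also, in the coupled systems of Sec. VII the dual drift depends on the whole future path through $\psi$, and we do not obtain a reduction to stationary equations like that of Eq. (24).

## Appendix A: Establishing the existence and moment bounds of $\rho$ and $\rho_D$

Equation (6), and Eq. (7) in reversed time, both have the form
$$\partial_tu=\partial_x(D\partial_xu-bu),\qquad |b|\le G.$$
We use two standard facts for bounded coefficients. First, the fundamental solution on the circle over a fixed positive time is continuous and lies between two positive constants, which depend only on the bounds of the coefficients [16]. Second, Eq. (5) has a pathwise unique solution [17], and this fundamental solution is its folded transition density.

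**Existence and uniqueness.** The kernel for the interval $[k,k+1]$ is bounded below by some $\varepsilon_k>0$, and the $\varepsilon_k$ can be chosen to form a stationary sequence. Each interval contracts the $L^1$ distance between probability densities by the factor $1-\varepsilon_k$. By Poincaré recurrence, $\sum_{k<0}\varepsilon_k=\infty$ almost surely.

Solutions started in the remote past therefore converge to a limit that is independent of the initial data. This limit is the only normalized nonnegative solution defined for all times. It depends only on earlier coefficients, and its construction commutes with time shifts.

**Moments.** Let $E=\int u^2dx$ and $e^2=\int(\partial_xu)^2dx$. Since $u=1$ somewhere in the cell,
$$E^{3/2}\le\max u^{3/2}\le1+\tfrac32\int u^{1/2}|\partial_xu|\,dx\le1+\tfrac32e.\tag{A1}$$
The energy identity, Young's inequality and Eq. (A1) give
$$\dot E\le-D_-e^2+\frac{G^2E}{D_-}\le-c\,(e^2+E^3)+C(1+G^3),\tag{A2}$$
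where $c,C>0$ depend only on $D_-$.

Comparison with $\dot E=-cE^3$ shows that
$$E(1)\le(2c)^{-1/2}+C\int_0^1(1+G^3)\,dt,$$
whatever the value of $E(0)$. Hence $\langle E\rangle<\infty$. Integrating Eq. (A2) over unit time and using stationarity then gives $\langle e^2+E^3\rangle<\infty$.

The squared $L^2$ norm of the current is at most $2G^2E+2D_+^2e^2$, which has finite mean by Hölder's inequality. Together with Eq. (A1), this proves Eq. (8).

**Regularity.** The densities are continuous, and their $x$ derivatives and the currents are locally square integrable in $(x,t)$. Equation (9) is thus a valid product rule.

Equation (12) uses only the two continuity equations, which are preserved by smoothing in $(x,t)$. When the smoothing is removed, the densities converge locally uniformly and the currents converge locally in $L^2$. Equation (12) therefore holds for almost every $x$, as an identity for absolutely continuous functions of $t$. The same smoothing justifies Itô's formula for $h$, because the folded position has a locally bounded density.

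## Appendix B: Establishing the conditional drift $\tilde f$

We combine the pathwise transformation of nonlinear filtering [18] with a Doob transform, as is also done for directed polymers [11].

**The likelihood.** For a frozen position $x$, define
$$Z(x,t)=\int_0^t\Bigl[\frac{\mathbf b(x,\sigma_u)\cdot d\mathbf y_u}{2D}-\Bigl(\frac{|\mathbf b(x,\sigma_u)|^2}{4D}+r(x,\sigma_u)\Bigr)du\Bigr]+\sum_{0<u\le t}\ln r_{\ell_{u-}\ell_u}(x,\mathbf y_u).$$
Here $r$ is the total exit rate, and the sum runs over the jumps. Negative times are treated in the same way. The field $Z$ is smooth and periodic in $x$, and it has stationary increments. The quantity
$$A_t=1+\sup_{t\le u\le t+1}\|Z(\cdot,u)-Z(\cdot,t)\|_{C^4}$$
is locally bounded in $t$ and has finite moments of all orders. This follows from the Burkholder–Davis–Gundy and Sobolev inequalities, and from the boundedness of the rates and their logarithms.

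Introduce a reference dynamics in which $\mathbf y$ diffuses freely, each allowed jump has unit rate, and $X$ follows the drift $f$. By Girsanov's theorem, the true law on $[s,T]$ has density $\omega_{s,T}$ with respect to the reference law, up to a factor depending only on $\sigma$. Here $\ln\omega_{s,T}$ is obtained by replacing $x$ with $X_u$ in the increments of $Z$. Under the reference law $B$ is independent of $\sigma$, so the Itô–Wentzell formula gives
$$\ln\omega_{s,T}=Z(X_T,T)-Z(X_s,s)-\int_s^T\bigl(Z_x\,dX_u+DZ_{xx}\,du\bigr).$$

Let $\psi^T(x,t)$ be the reference average of $\omega_{t,T}$, given the path of $\sigma$ and $X_t=x$. By the Feynman–Kac formula, $\varphi=e^Z\psi^T$ solves
$$\partial_t\varphi+e^Z\bigl(f\partial_x+D\partial_x^2\bigr)\bigl(e^{-Z}\varphi\bigr)=0.\tag{B1}$$
Condition on $\sigma$ up to time $T$ and on $X$ up to time $s$. By Bayes' rule, the reference law of $X$ on $[s,t]$ is then reweighted by
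$$\omega_{s,t}\,\psi^T(X_t,t)/\psi^T(X_s,s).\tag{B2}$$

**The limit $T\to\infty$.** On the interval $[t,t+1]$ we may replace $Z$ by $Z-Z(\cdot,t)$ in Eq. (B1). The propagator of $\psi^T$ over this interval then has a kernel between two positive constants that depend only on $A_t$ [16]. By Birkhoff's theorem [19], such a kernel has an image of finite diameter in Hilbert's projective metric, and it contracts that metric by a factor smaller than one. Both the diameter and the factor are controlled by $A_t$.

By recurrence of the stationary sequence $A_{t+k}$, the normalized functions $\psi^T$ converge uniformly in $x$ to a positive solution $\psi$. It is unique up to a constant factor, so $\partial_x\ln\psi$ is a stationary field.

By martingale convergence, Eq. (B2) with $\psi$ in place of $\psi^T$ gives the law conditional on the whole path of $\sigma$. By Itô's formula and Eq. (B1), this weight is the exponential martingale with integrand $\sqrt{2D}\,\partial_x\ln\psi$. Girsanov's theorem now yields Eq. (26).

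**The moment condition.** We use a one-sided estimate of the kind familiar for the forced Burgers equation [20]. On $[t,t+1]$, with $Z$ shifted as above, set
$$V=\ln\varphi,\qquad g=\partial_x\ln\psi=V_x-Z_x,\qquad \zeta=V_{xx}.$$
Equation (B1) becomes $\partial_tV+Dg_x+Dg^2+fg=0$. We differentiate it twice in $x$, and let $\theta$ be the time measured backward from $t+1$:
$$\begin{aligned}\partial_\theta\zeta={}&D\zeta_{xx}+(2Dg+f)\zeta_x+2D(\zeta-Z_{xx})^2+2f_x(\zeta-Z_{xx})\\&+f_{xx}\,g-(2Dg+f)Z_{xxx}-DZ_{xxxx}.\end{aligned}$$

Let $m=-\min_x\zeta\ge0$. Since $V_x$ is periodic with zero mean, $|V_x|\le m$, and so $|g|\le m+A_t$. At a minimum of $\zeta$ we have $\zeta_x=0$ and $\zeta_{xx}\ge0$. Young's inequality then gives, for almost every $\theta$,
$$\frac{dm}{d\theta}\le-Dm^2+CA_t^2,$$
where $C$ depends only on $D$ and $f$. Comparison with the supersolution $1/(D\theta)+\sqrt{C/D}\,A_t$ bounds $m$ at $\theta=1$. We conclude that
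$$\max_x|\partial_x\ln\psi(x,t)|\le C'A_t.$$
The drift $\tilde f$ is therefore locally bounded and has moments of all orders, as required.
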